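\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}

\title[Many chambers in higher dimensions]
{The complexity of many chambers in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C35, 52C45, 52B05, 14M25}

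\begin{document}

\begin{abstract}
We study the largest total number of faces of $m$ chambers in an arrangement
of $n$ hyperplanes in $\RR^d$. For $d\ge 4$, the bound of Aronov and Sharir is
$m^{1/2}n^{d/2}$, up to logarithms. We improve it by a power of $n$ for all
$m=n^x$, $0\le x\le d$, except when $x$ is one of $d,d-2,d-4,\ldots$, where this
is impossible. On an interval to the right of each of the exponents
$d-2,d-4,\ldots$ we determine the exact order of magnitude. For instance, any
$n^{9/4-\varepsilon}$ chambers in $\RR^4$ have $O(n^3)$ faces altogether.
\end{abstract}

\maketitle

\section{Introduction}

An arrangement of $n$ hyperplanes cuts $\RR^d$ into $O(n^d)$ chambers. On average
a chamber has a bounded number of faces, but a single chamber may have of the
order of $n^{\lfloor d/2\rfloor}$ faces. The \emph{many cells problem} asks what
happens between these extremes. Write $|C|$ for the number of nonempty faces of
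the closure of a chamber $C$, and let
\[ F_d(m,n)=\max \sum_{C\in\Fc}|C|, \]
where $\Fc$ runs over all sets of at most $m$ chambers of an arrangement of at
most $n$ hyperplanes in $\RR^d$. The dimension $d$ is always fixed.

In the plane, work of Canham \cite{Can69}, of Edelsbrunner and Welzl \cite{EW86},
and of Clarkson, Edelsbrunner, Guibas, Sharir and Welzl \cite{CEGSW90} led to the
answer $F_2(m,n)=\Theta(m^{2/3}n^{2/3}+n)$ for $1\le m\le n^2$. Agarwal and Aronov
\cite{AA92} proved that $m$ chambers in $\RR^d$ have $O(m^{2/3}n^{d/3}+n^{d-1})$
\emph{facets}. This takes care of $d=3$.

For $d\ge 4$ a chamber may have many more faces than facets, and much less is
known. Aronov, Matou\v{s}ek and Sharir \cite{AMS94} showed that
$F_d(m,n)$ is at most $m^{1/2}n^{d/2}$ times a power of $\log n$, and Aronov and
Sharir \cite{AS04} lowered this power:
\begin{equation}\label{old}
F_d(m,n)=O\big(m^{1/2}n^{d/2}\log^{(\lfloor d/2\rfloor-2)/2}n\big).
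\end{equation}
The lower bounds reach $m^{1/2}n^{d/2}$ when $m$ is one of
$n^d,n^{d-2},n^{d-4},\ldots$, but in between they are smaller by a power of $n$;
see \cite{AMS94} and Section \ref{sharp}. We show that the upper bound drops by a
power of $n$ in every one of these gaps (see Thm.\ \ref{thm:ind}):

\begin{theor}\label{main}
Let $d\ge 2$, $0\le j<\lfloor d/2\rfloor$ and $q=\lfloor d/2\rfloor-j$. For every
$\alpha$ with $\frac12<\alpha<\frac{2q}{4q-1}$ and all $m,n\ge 1$,
\[ F_d(m,n)=O\Big(n^{d-j}\Big(\frac{m}{n^{d-2j}}\Big)^{\alpha}+n^{d-j-1}\Big). \]
The implied constant depends only on $d$ and $\alpha$.
\end{theor}

The index $j$ is meant for the range $n^{d-2j-2}\le m\le n^{d-2j}$. For example,
in $\RR^4$ and for $n^2\le m\le n^4$, the bound $O(m^{1/2}n^2)$ is replaced by
\[ F_4(m,n)=O\big(m^{4/7-\varepsilon}n^{12/7+4\varepsilon}+n^3\big). \]
The second term in Thm.\ \ref{main} is optimal. So the many cells problem is
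solved wherever this term dominates:

\begin{corol}\label{plateau}
Let $1\le j\le\lfloor d/2\rfloor$ and $\varepsilon>0$. Then
\[ F_d(m,n)=\Theta(n^{d-j})\quad\text{for}\quad
n^{d-2j}\le m\le n^{d-2j+\frac{1}{2(\lfloor d/2\rfloor-j+1)}-\varepsilon}. \]
\end{corol}

We also find out exactly when the order $m^{1/2}n^{d/2}$ is attained:

\begin{corol}\label{saving}
Let $d,n\ge 2$ and $m=n^x$ with $0\le x\le d$. Let $\delta$ be the distance from
$x$ to the set $\{d-2j\mid 0\le j\le\lfloor d/2\rfloor\}$. Then
\[ F_d(m,n)=O\big(m^{1/2}n^{d/2-\delta/(4d)}\big), \]
uniformly in $x$. In particular, $F_d(m,n)$ has order $m^{1/2}n^{d/2}$ if and only
if $m$ is within a bounded factor of one of the numbers $n^{d-2j}$.
\end{corol}

We do not determine $F_d(m,n)$ for all $m$. The known lower bounds correspond to
$\alpha=2/3$ in Thm.\ \ref{main}, so a polynomial gap remains in part of the range
whenever $q\ge 2$.

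The proof is an induction on $d$ by deletion and restriction, a method used in
\cite{ESS93}, \cite{AA92} and \cite{AMS94}. It handles the faces of codimension
less than $d/2$, but not those of codimension exactly $d/2$. For these we use
toric geometry. By an inequality of Kalai \cite{Kal91}, which rests on the hard
Lefschetz theorem, a chamber with many faces of codimension $d/2$ and few faces of
smaller codimension shares only a small fraction of the former with any other
chamber. Thus when hyperplanes are deleted, most of these faces stay distinct
until many chambers have merged. We count the faces at that moment with the
sampling method of Clarkson and Shor \cite{CS89}.

Section \ref{prel} fixes the notation and reduces the problem to generic
arrangements. Section \ref{common} treats the faces shared by two chambers.
The induction is set up in Section \ref{delres} and completed in Section
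\ref{middle}. In Section \ref{sharp} we recall the lower bounds and deduce the
corollaries, and we close with some remarks on large chambers and on the
remaining gap.

\section{Preliminaries}\label{prel}

We write $U\ll V$ for $U=O(V)$. Implied constants may depend on $d$, and from
Section \ref{delres} on also on $j$ and $\alpha$. Any further dependence is shown
by a subscript.

\subsection{Generic arrangements}

An \emph{arrangement} $\Ac$ is a finite set of affine hyperplanes in $\RR^d$, and
its \emph{chambers} are the components of the complement of their union. For
$X\subseteq\Ac$ let $H_X=\bigcap_{H\in X}H$, with $H_\emptyset=\RR^d$. We call
$\Ac$ \emph{generic} if $H_X$ has dimension $d-|X|$ for $|X|\le d$ and is empty for
$|X|>d$. Let $G_d(m,n)$ be defined like $F_d(m,n)$, but with generic arrangements
only. Here $m\ge 0$ may be real, and $G_d(m,n)=0$ for $m<1$.

\begin{lemma}\label{perturb}
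For $d\ge 1$ we have $F_d(m,n)\le G_d(m,n+d+1)$.
\end{lemma}
\begin{proof}
Given an arrangement, choose a simplex $S$ whose interior meets every face of
every chamber $C$. Then the polytope $\overline C\cap S$ has at least $|C|$ faces.
Add the facet hyperplanes of $S$ to the arrangement and move all hyperplanes
slightly into generic position. The polytopes $\overline C\cap S$ have nonempty
interior, so they move continuously in the Hausdorff metric, and they remain the
closures of distinct chambers. By \cite{EGK64}, the number of faces of a polytope
is lower semicontinuous for this metric. Hence it does not decrease under a
sufficiently small move.
\end{proof}

From here to the end of Section \ref{middle}, all arrangements are generic. Near
any point, such an arrangement looks like a set of coordinate hyperplanes.

\begin{defin}
For a chamber $C$ of $\Ac$ let
\[ \Delta(C)=\{X\subseteq\Ac\mid H_X\cap\overline C\ne\emptyset\}. \]
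This is a simplicial complex. For any simplicial complex $\Gamma$ we write
$f_i(\Gamma)$ for the number of its faces with $i$ \emph{elements}, and
$f_{\le i}=f_0+\cdots+f_i$. We abbreviate $f_i(\Delta(C))$ to $f_i(C)$.
\end{defin}

The map $X\mapsto H_X\cap\overline C$ is a bijection from $\Delta(C)$ to the set of
nonempty faces of $\overline C$, and $f_i(C)$ counts the faces of codimension $i$.

If $\Bc\subseteq\Ac$ and $H\in\Ac\smallsetminus\Bc$, then the nonempty
intersections $H'\cap H$, $H'\in\Bc$, form a generic arrangement $\Bc^H$ in $H$.
We use the same name for $H'$ and $H'\cap H$.

\begin{lemma}\label{basic}
Let $\Bc\subseteq\Ac$ and let $D$ be a chamber of $\Bc$.
\begin{enumerate}
\item Let $Y\subseteq\Ac$ with $H_Y\cap\overline D\ne\emptyset$. Then $D$ contains
at most $2^{|Y|}$ chambers $D'$ of $\Bc\cup Y$, and $Y\in\Delta(D')$ for each of
them.
\item Let $C,C'\subseteq D$ be chambers of $\Ac$ on opposite sides of $H\in\Ac$.
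Then $D\cap H$ is a chamber of $\Bc^H$. If $X\subseteq\Bc$ lies in
$\Delta(C)\cap\Delta(C')$, then $X\in\Delta(D\cap H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such a $D'$ is determined by its sides with respect to $Y$. Let
$x\in H_Y\cap\overline D$ and $y\in D'$. The open segment from $x$ to $y$ lies in
$D$ and meets no hyperplane of $Y$. So it lies in $D'$, and $x\in\overline{D'}$.

(2) The open convex set $D$ has points on both sides of $H$. Thus $D\cap H$ is a
chamber of $\Bc^H$, with closure $\overline D\cap H$. A segment from
$H_X\cap\overline C$ to $H_X\cap\overline{C'}$ lies in $H_X\cap\overline D$ and
meets $H$.
\end{proof}

\subsection{Chambers and polytopes}

The second part of the next lemma is Seidel's form of the upper bound theorem
\cite{Sei95}.

\begin{lemma}\label{polytope}
Let $C$ be a chamber of a generic arrangement in $\RR^d$, $d\ge 1$.
\begin{enumerate}
\item $\Delta(C)$ is a subcomplex of the boundary complex of a simplicial
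$d$-polytope.
\item $|C|\ll f_{\le\lfloor d/2\rfloor}(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a simplex whose interior meets every face of $\overline C$, and whose
facet hyperplanes together with the given ones form a generic arrangement. Then
$P=\overline C\cap S$ is a simple polytope. Let $\Delta$ be the boundary complex of
its polar. We obtain $\Delta(C)$ from $\Delta$ by deleting at most $d+1$ vertices.
This proves (1) and shows that $f_{\le i}(\Delta)\le 2^{d+1}f_{\le i}(C)$.

Choose a linear function which is injective on the vertices of $P$. At each
vertex, at least $\lceil d/2\rceil$ edges go up or at least $\lceil d/2\rceil$
edges go down. So each vertex is the lowest or the highest vertex of a face of
codimension at most $\lfloor d/2\rfloor$. Hence $P$ has at most
$2f_{\le\lfloor d/2\rfloor}(\Delta)$ vertices, and each of them lies in $2^d$
faces.
\end{proof}

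\section{Common faces of two chambers}\label{common}

The following inequality goes back to Kalai \cite{Kal91}; see \cite{Adi18} for a
sharper and more general version. We include the short argument.

\begin{propo}\label{lefschetz}
Let $k\ge 1$ and let $\Gamma$ be a subcomplex of the boundary complex $\Delta$ of a
simplicial $(2k-1)$-polytope. Then
\[ f_k(\Gamma)\le c_0\,f_{\le k-1}(\Gamma),\quad\text{where } c_0=k\,2^{k+1}. \]
\end{propo}
\begin{proof}
After a small perturbation the polytope is rational, and we may assume that the
origin is an interior point. The cones over its faces form the fan of a projective
simplicial toric variety of dimension $2k-1$. We use two facts from \cite{Sta80}.
First, the rational cohomology ring of this variety, with degrees halved, is the
quotient $R$ of the Stanley--Reisner ring $\QQ[\Delta]$ by linear forms
$\theta_1,\ldots,\theta_{2k-1}$. Second, by the hard Lefschetz theorem there is a
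linear form $\theta_{2k}$ such that multiplication by $\theta_{2k}$ maps $R_{k-1}$
onto $R_k$. Therefore
\[ \QQ[\Delta]_k=\sum_{i=1}^{2k}\theta_i\,\QQ[\Delta]_{k-1}. \]
The same equation holds in the quotient $\QQ[\Gamma]$ of $\QQ[\Delta]$, so
\[ f_k(\Gamma)\le\dim\QQ[\Gamma]_k\le 2k\dim\QQ[\Gamma]_{k-1}. \]
Finally, $\QQ[\Gamma]_{k-1}$ is spanned by the monomials of degree $k-1$ whose
support is a face of $\Gamma$. Such a face has at most $k-1$ elements and is the
support of at most $2^k$ of these monomials.
\end{proof}

\begin{defin}\label{def:share}
Let $d=2k\ge 2$. For a chamber $C$ of $\Ac$ put
\[ a(C)=f_k(C),\qquad b(C)=f_{\le k-1}(C). \]
Two distinct chambers $C,C'$ \emph{share} a $k$-set $X\subseteq\Ac$ if
$X\in\Delta(C)\cap\Delta(C')$ and no hyperplane of $X$ separates $C$ from $C'$.
\end{defin}

\begin{corol}\label{share}
Two distinct chambers $C,C'$ in $\RR^{2k}$ share at most $c_0\,b(C)$ sets.
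\end{corol}
\begin{proof}
Let $\Bc$ consist of the hyperplanes which do not separate $C$ from $C'$, let $D$
be the chamber of $\Bc$ containing both, and choose $H\in\Ac\smallsetminus\Bc$. By
Lemma \ref{basic}(2),
\[ \Gamma=\{X\subseteq\Bc\mid X\in\Delta(C)\cap\Delta(C')\} \]
is a subcomplex of $\Delta(D\cap H)$. As $\dim H=2k-1$, Lemma \ref{polytope}(1) and
Prop.\ \ref{lefschetz} give
$f_k(\Gamma)\le c_0f_{\le k-1}(\Gamma)\le c_0\,b(C)$.
\end{proof}

\begin{remar}
For $k=1$ this is the observation behind Canham's bound \cite{Can69}, namely that
boundedly many lines touch two given chambers. For $k=2$ the complex $\Gamma$ has
a planar graph, and Euler's formula can replace the hard Lefschetz theorem.
\end{remar}

\section{Deletion and restriction}\label{delres}

Fix an integer $j\ge 0$ and a number $\alpha$ with $\frac12<\alpha<\frac23$. For
$d\ge 0$ put
\[ \beta_d=d-j-\alpha(d-2j)=\frac d2-(2\alpha-1)\Big(\frac d2-j\Big) \]
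and
\[ \Psi_d(m,n)=\begin{cases}
m^\alpha n^{\beta_d} & \text{if } d\le 2j+1,\\
m^\alpha n^{\beta_d}+n^{d-j-1} & \text{if } d\ge 2j+2.
\end{cases} \]
We have $\beta_0\ge 0$ and $\beta_d=\beta_{d-1}+1-\alpha$. In particular $\Psi_d$
is nondecreasing in both variables. We shall prove:

\begin{theor}\label{thm:ind}
Suppose that
\begin{equation}\label{cond}
2(2\alpha-1)\big(\lfloor d/2\rfloor-j\big)<\alpha.
\end{equation}
Then $G_d(m,n)\ll\Psi_d(m,n)$ for all $m\ge 0$ and $n\ge 1$.
\end{theor}

For $q=\lfloor d/2\rfloor-j\ge 1$, condition (\ref{cond}) says that
$\alpha<2q/(4q-1)$, and this number is at most $2/3$. So Thm.\ \ref{main} follows
from Thm.\ \ref{thm:ind} and Lemma \ref{perturb}.

The case $d=0$ of Thm.\ \ref{thm:ind} is trivial, and (\ref{cond}) passes from $d$
to $d-1$. In this section and the next we therefore assume that $d\ge 1$, that
(\ref{cond}) holds, and that $G_{d-1}\ll\Psi_{d-1}$. We write $\beta=\beta_d$ and
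$\Psi=\Psi_d$. By (\ref{cond}),
\[ (2\alpha-1)(d-2j)<\alpha+(2\alpha-1)<1, \]
and hence
\begin{equation}\label{beta}
\beta>\frac{d-1}{2}.
\end{equation}

Let $\Gc$ be a set of chambers of an arrangement $\Bc$, and let $H\in\Bc$. We
denote by $\Gc^H$ the set of all $D\cap H$, where $D$ is a chamber of
$\Bc\smallsetminus\{H\}$ which is cut by $H$ into two members of $\Gc$. Thus
$\Gc^H$ is a set of chambers of an arrangement in $H$. The next lemma is a special
case of a result of Haussler, Littlestone and Warmuth \cite{HLW94}.

\begin{lemma}\label{edges}
We have $\sum_{H\in\Bc}|\Gc^H|\le d\,|\Gc|$.
\end{lemma}
\begin{proof}
Call two chambers adjacent if exactly one hyperplane separates them. The sum is
the number $e(\Gc)$ of adjacent pairs in $\Gc$. We use induction on $|\Bc|$, in all
dimensions at once, the case $\Bc=\emptyset$ being clear. Fix $H\in\Bc$ and let
$\Gc'$ be the set of chambers of $\Bc\smallsetminus\{H\}$ which contain a member of
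$\Gc$. Then $|\Gc|=|\Gc'|+|\Gc^H|$.

Exactly $|\Gc^H|$ adjacent pairs in $\Gc$ are separated by $H$. Each of the others
gives an adjacent pair $D_1,D_2$ in $\Gc'$. Such a pair arises at most twice, and
if it arises twice, then $D_1\cap H$ and $D_2\cap H$ are adjacent members of
$\Gc^H$. So
\[ e(\Gc)\le|\Gc^H|+e(\Gc')+e(\Gc^H)\le|\Gc^H|+d|\Gc'|+(d-1)|\Gc^H|=d|\Gc|.
\qedhere \]
\end{proof}

Now let $\Ac$ be a generic arrangement of $n\ge 1$ hyperplanes in $\RR^d$, and let
$\Fc$ be a set of $m\ge 1$ of its chambers.

\begin{defin}
For $X\subseteq\Bc\subseteq\Ac$ let $N(X,\Bc)$ be the number of chambers of $\Bc$
which contain some $C\in\Fc$ with $X\in\Delta(C)$. For $i\le r\le n$ let
$\nu_i(r)$ be the average of $N(X,\Bc)$ over all $X\subseteq\Bc\subseteq\Ac$ with
$|X|=i$ and $|\Bc|=r$.
\end{defin}

At the two ends we have
\begin{equation}\label{ends}
\nu_i(i)\le 2^i,\qquad \binom ni\nu_i(n)=\sum_{C\in\Fc}f_i(C).
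\end{equation}

\begin{propo}\label{step}
For $0\le i\le d/2$ and $i<r\le n$,
\[ 0\le\nu_i(r)-\nu_i(r-1)\ll r^{-i-1}\Psi(m,r). \]
\end{propo}
\begin{proof}
The difference is the average of
\begin{equation}\label{diff}
N(X,\Bc)-N(X,\Bc\smallsetminus\{H\})
\end{equation}
over all $\Bc$ with $|\Bc|=r$, all $H\in\Bc$, and all $i$-sets
$X\subseteq\Bc\smallsetminus\{H\}$. The number (\ref{diff}) counts the chambers $D$
of $\Bc\smallsetminus\{H\}$ which contain, on each side of $H$, some $C\in\Fc$ with
$X\in\Delta(C)$. In particular it is nonnegative.

Fix $\Bc$ and let $\Gc$ be the set of its chambers which contain a member of $\Fc$.
For $D$ as above, $D\cap H\in\Gc^H$, and $X\in\Delta(D\cap H)$ by Lemma
\ref{basic}(2). So the sum of (\ref{diff}) over $X$ and $H$ is at most
\[ \sum_{H\in\Bc}G_{d-1}(|\Gc^H|,r)\ll\sum_{H\in\Bc}\Psi_{d-1}(|\Gc^H|,r)
\le r\,\Psi_{d-1}(dm/r,r)\ll\Psi(m,r). \]
The middle step uses Lemma \ref{edges} and the concavity of $\Psi_{d-1}$ in its
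first variable. The number of pairs $(X,H)$ is $(r-i)\binom ri\gg r^{i+1}$.
\end{proof}

For $0<p\le 1$ let $\Ac(p)$ be a random subset of $\Ac$ which contains each
hyperplane independently with probability $p$.

\begin{corol}\label{low}\
\begin{enumerate}
\item If $i<d/2$, then $\sum_{C\in\Fc}f_i(C)\ll\Psi(m,n)$.
\item If $d=2k$ and $pn\ge 8k$, then
\[ \sum_{C\in\Fc}f_k(C)\le 2\,\EE\sum_{|X|=k}N\big(X,X\cup\Ac(p)\big)
+O_p(\Psi(m,n)). \]
\end{enumerate}
\end{corol}
\begin{proof}
(1) We may assume $n\ge i$. By (\ref{ends}) and Prop.\ \ref{step}, the sum is
\[ \ll n^i+n^i\sum_{i<r\le n}r^{-i-1}\Psi(m,r). \]
All exponents of $r$ in $\Psi(m,r)$ exceed $i$. Indeed, $\beta>i$ by (\ref{beta}),
and $d-j-1\ge d/2$ if $d\ge 2j+2$. The claim follows.

(2) Let $r_0=\lceil pn/2\rceil$, so that $k\le r_0\le n$. By Prop.\ \ref{step},
\[ \nu_k(n)\le\nu_k(r_0)+O_p(n^{-k}\Psi(m,n)). \]
Let $X$ be a uniformly random $k$-subset of $\Ac$, independent of $\Ac(p)$. The
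distribution of the pair $(X,X\cup\Ac(p))$ is invariant under permutations of
$\Ac$. Hence
\[ \EE\,N(X,X\cup\Ac(p))=\EE\,\nu_k(|X\cup\Ac(p)|)\ge\tfrac12\nu_k(r_0), \]
since $\nu_k$ is nondecreasing and $\PP(|\Ac(p)|\ge r_0)\ge 1-4/(pn)\ge\frac12$ by
Chebyshev's inequality. Now multiply by $\binom nk$.
\end{proof}

If $d$ is odd, then Cor.\ \ref{low}(1) and Lemma \ref{polytope}(2) complete the
induction step for Thm.\ \ref{thm:ind}.

\section{The middle dimension}\label{middle}

It remains to treat $d=2k\ge 2$. Fix an integer $n_0\ge 1$. Among all generic
arrangements $\Ac$ in $\RR^d$ with $1\le|\Ac|\le n_0$, and all nonempty sets $\Fc$
of their chambers, choose a pair for which
\[ \Phi=\frac{1}{\Psi(m,n)}\sum_{C\in\Fc}|C|,\qquad m=|\Fc|,\quad n=|\Ac|, \]
is maximal. We have to bound $\Phi$ independently of $n_0$.

A half-space shows that $\Phi\ge 1$. So for every $\Bc\subseteq\Ac$, including the
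empty set, any set of at most $\mu$ chambers of $\Bc$ has at most
$\Phi\Psi(\mu,1+|\Bc|)$ faces in total. The usual bounds for the moments of a
binomial variable give
\begin{equation}\label{moments}
\EE\,\Psi(\mu,1+|\Ac(p)|)\ll\Psi(\mu,pn)\quad\text{if } pn\ge 1.
\end{equation}
Note also that
\begin{equation}\label{nk}
n^k\le\Psi(m,n),
\end{equation}
because $\beta\ge k$ if $k\le j$, and $d-j-1\ge k$ if $k>j$.

\subsection{Weights}

\begin{defin}
The \emph{weight} $w(D)$ of a chamber $D$ of $\Bc\subseteq\Ac$ is the number of
members of $\Fc$ contained in $D$. Let $\kappa_i(\Bc,u)$ be the number of pairs
$(Y,D)$ such that $Y$ is an $i$-subset of $\Ac$, $D$ is a chamber of $\Bc$ with
$w(D)\ge u$, and $H_Y\cap\overline D\ne\emptyset$.
\end{defin}

The set $Y$ need not be contained in $\Bc$. We estimate $\kappa_i$ by the method of
\cite{CS89}.

\begin{lemma}\label{conflict}
If $0\le i\le d$, $u\ge 1$ and $1/n\le p<1$, then
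\[ \EE\,\kappa_i(\Ac(p),u)\ll\Phi\,p^{-i}\,\Psi(m/u,pn). \]
\end{lemma}
\begin{proof}
Let $(Y,D)$ be counted by $\kappa_i(\Bc,u)$. By Lemma \ref{basic}(1), we can choose
a chamber $D'\subseteq D$ of $\Bc\cup Y$ with $w(D')\ge u/2^i$ and
$Y\in\Delta(D')$. The triple $(\Bc,Y,D)$ is determined by $(\Bc\cup Y,Y,D')$
together with the subset $Y\smallsetminus\Bc$ of $Y$. Moreover,
\[ \PP(\Ac(p)=\Bc)\le p^{-i}\,\PP(\Ac(p)=\Bc\cup Y). \]
It follows that
\[ \EE\,\kappa_i(\Ac(p),u)\le 2^ip^{-i}\,\EE\sum_{D'}f_i(D'), \]
where $D'$ runs over the chambers of $\Ac(p)$ of weight at least $u/2^i$. There are
at most $2^im/u$ of these. Now use (\ref{moments}).
\end{proof}

\subsection{A chain of random subarrangements}

Let $s_1$ be the largest integer with $4^{s_1}\le n$. Choose independent uniform
numbers $\xi(H)\in[0,1]$ for $H\in\Ac$, and put
\[ \Bc_s=\{H\in\Ac\mid\xi(H)\le 4^{-s}\},\qquad 0\le s\le s_1. \]
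Then $\Ac=\Bc_0\supseteq\Bc_1\supseteq\cdots$, and $\Bc_s$ is distributed like
$\Ac(4^{-s})$. For $C\in\Fc$ let $C_s$ be the chamber of $\Bc_s$ which contains
$C$.

\begin{defin}
A chamber of $\Bc_s$ is \emph{crowded} if its weight exceeds $2^s$. For
$1\le s\le s_1$ we define two random variables.
\begin{enumerate}
\item $U_s$ is the number of pairs $(X,D')$ such that $X$ is a $k$-subset of $\Ac$,
$D'$ is a chamber of $X\cup\Bc_{s-1}$ with $X\in\Delta(D')$, and $D'$ lies in a
crowded chamber of $\Bc_s$.
\item $V_s$ is the sum of $b(C)$ over all $C\in\Fc$ for which $C_s$ is not crowded.
\end{enumerate}
\end{defin}

Both are controlled by the number
\[ E_s=\Phi\,4^{sk}\,\Psi(m/2^s,n/4^s). \]

\begin{lemma}\label{UV}
We have $\EE\,U_s\ll E_s$ and $2^s\,\EE\,V_s\ll E_s$.
\end{lemma}
\begin{proof}
Fix a crowded chamber $D$ of $\Bc_s$ and a $k$-set $X$ such that
$R=H_X\cap\overline D$ is not empty. Put
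$\Hc=\Bc_{s-1}\smallsetminus(\Bc_s\cup X)$. If $(X,D')$ is counted by $U_s$ and
$D'\subseteq D$, then $H_X\cap\overline{D'}$ is one of the $k$-dimensional pieces
into which $\Hc$ cuts $R$. Each piece arises from at most $2^k$ chambers $D'$. By
deletion and restriction, the number of pieces is at most the number of subsets
$J\subseteq\Hc$ with $H_J\cap R\ne\emptyset$. Such a $J$ has $l\le k$ elements, and
$(X\cup J,D)$ is counted by $\kappa_{k+l}(\Bc_s,2^s)$.

Given $\Bc_s$, an $l$-set disjoint from $\Bc_s$ lies in $\Bc_{s-1}$ with
probability at most $4^{(1-s)l}$. Hence by Lemma \ref{conflict},
\[ \EE\,U_s\ll\sum_{l=0}^k4^{-sl}\,\EE\,\kappa_{k+l}(\Bc_s,2^s)\ll E_s. \]

For the second claim, note that $Y\in\Delta(C)$ implies
$H_Y\cap\overline{C_s}\ne\emptyset$. A chamber $D$ of $\Bc_s$ equals $C_s$ for
exactly $w(D)$ members $C$ of $\Fc$. Therefore
\[ V_s\le\sum_{u=1}^{2^s}\sum_{i=0}^{k-1}\kappa_i(\Bc_s,u). \]
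Since $\sum_{u\le T}u^{-\alpha}\ll T^{1-\alpha}$, Lemma \ref{conflict} gives
\[ \EE\,V_s\ll\Phi\,4^{s(k-1)}\sum_{u=1}^{2^s}\Psi(m/u,n/4^s)
\ll\Phi\,4^{s(k-1)}\,2^s\,\Psi(m/2^s,n/4^s), \]
and the right side is $2^{-s}E_s$.
\end{proof}

We now bring in Section \ref{common}.

\begin{defin}
The \emph{level} $\ell(C)$ of $C\in\Fc$ is the largest integer $s$ with
$2^{s+1}c_0\,b(C)\le a(C)$. If $a(C)=0$, we put $\ell(C)=-\infty$.
\end{defin}

Thus
\begin{equation}\label{level}
a(C)<2^{s+2}c_0\,b(C)\quad\text{whenever } s\ge\ell(C).
\end{equation}

\begin{lemma}\label{private}
Let $0\le s\le s_1$, and let $\Fc'\subseteq\Fc$ consist of chambers $C$ such that
$\ell(C)\ge s$ and $C_s$ is not crowded. Let $W$ be the number of pairs $(X,D')$
such that $|X|=k$ and $D'$ is a chamber of $X\cup\Bc_s$ containing some $C\in\Fc'$
with $X\in\Delta(C)$. Then
\[ \sum_{C\in\Fc'}a(C)\le 2W. \]
\end{lemma}
\begin{proof}
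Let $C\in\Fc'$. Call a $k$-set $X\in\Delta(C)$ private for $C$ if $C$ does not
share it with any other member of $\Fc$ in $C_s$. By Cor.\ \ref{share}, at most
$2^sc_0\,b(C)\le a(C)/2$ sets fail to be private.

Send a pair $(X,C)$, with $X$ private for $C$, to $(X,D')$, where $D'$ is the
chamber of $X\cup\Bc_s$ containing $C$. If $(X,C)$ and $(X,C')$ had the same image
with $C\ne C'$, then $C'$ would lie in $C_s$ and share $X$ with $C$. So this map is
injective.
\end{proof}

\begin{propo}\label{recursion}
Let $s_0\ge 1$ be an integer with $n\ge 8k\cdot 4^{s_0}$. Then
\[ \sum_{C\in\Fc}a(C)\le c\sum_{s=s_0+1}^{s_1}E_s+O_{s_0}(\Psi(m,n)), \]
where $c$ depends only on $d$, $j$ and $\alpha$.
\end{propo}
\begin{proof}
Note that $s_1>s_0$. By Cor.\ \ref{low}(2) it suffices to bound the expectation of
\[ Z=\sum_{|X|=k}N(X,X\cup\Bc_{s_0}). \]
This is the number of pairs $(X,D')$ such that $|X|=k$ and $D'$ is a chamber of
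$X\cup\Bc_{s_0}$ containing some $C\in\Fc$ with $X\in\Delta(C)$. We say that such a
$C$ accounts for the pair. Each $C$ accounts for $a(C)$ pairs.

If $C_s$ is crowded for some $s$ with $s_0<s\le\min(\ell(C),s_1)$, let $\sigma(C)$
be the least such $s$. Otherwise put $\sigma(C)=\infty$. We divide $\Fc$ into five
classes.

\begin{enumerate}[(i)]
\item $\ell(C)\le s_0$. By (\ref{level}) and Cor.\ \ref{low}(1), the sum of $a(C)$
over this class is $O_{s_0}(\Psi(m,n))$.

\item $\sigma(C)=s_0+1$. All pairs accounted for by this class are counted by
$U_{s_0+1}$.

\item $\sigma(C)=s$ with $s_0+1<s\le s_1$. Here $\ell(C)\ge s$, the chamber
$C_{s-1}$ is not crowded, and $C_s$ is crowded. For fixed $s$ apply Lemma
\ref{private} with $s-1$ in place of $s$. The pairs counted by $W$ are counted by
$U_s$, so the sum of $a(C)$ is at most $2U_s$.

\item $\sigma(C)=\infty$ and $\ell(C)=s$ with $s_0<s\le s_1$. Then $C_s$ is not
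crowded. For fixed $s$ the sum of $a(C)$ is at most $2^{s+2}c_0V_s$, by
(\ref{level}).

\item $\sigma(C)=\infty$ and $\ell(C)>s_1$. Then $C_{s_1}$ is not crowded. By Lemma
\ref{private}, the sum of $a(C)$ is at most $2\binom nk2^{k+|\Bc_{s_1}|}$. Since
\[ \EE\,2^{|\Bc_{s_1}|}=(1+4^{-s_1})^n\le e^4, \]
its expectation is $\ll n^k$, which is at most $\Psi(m,n)$ by (\ref{nk}).
\end{enumerate}

Adding up, we obtain
\[ \EE\,Z\le\sum_{s=s_0+1}^{s_1}\big(2\,\EE\,U_s+2^{s+2}c_0\,\EE\,V_s\big)
+O_{s_0}(\Psi(m,n)), \]
and Lemma \ref{UV} finishes the proof.
\end{proof}

\subsection{End of the induction}

\begin{proof}[Proof of Thm.\ \ref{thm:ind}]
It remains to show that $\Phi\ll 1$. By Lemma \ref{polytope}(2) and
Cor.\ \ref{low}(1),
\begin{equation}\label{phi}
\Phi\,\Psi(m,n)\ll\sum_{C\in\Fc}a(C)+\Psi(m,n).
\end{equation}

Suppose first that $m\le\sqrt n$. There are at most $2^k\binom nk$ pairs $(X,C)$
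such that $C\in\Fc$ and $X\in\Delta(C)$ is a $k$-set which $C$ shares with no other
member of $\Fc$. Since $b(C)\ll n^{k-1}$, Cor.\ \ref{share} gives
\[ \sum_{C\in\Fc}a(C)\ll n^k+m^2n^{k-1}\ll n^k. \]
So $\Phi\ll 1$ by (\ref{nk}) and (\ref{phi}).

Now let $m>\sqrt n$, and put
\[ \eta=k-\beta=(2\alpha-1)(k-j),\qquad \tau=\alpha-2\eta. \]
Condition (\ref{cond}) says precisely that $\tau>0$. We claim that
\begin{equation}\label{decay}
E_s\le 2\,(2^{-\tau s}+4^{-s})\,\Phi\,\Psi(m,n)\qquad(1\le s\le s_1).
\end{equation}
The first term of $\Psi$ contributes
\[ 4^{sk}(m/2^s)^\alpha(n/4^s)^\beta=2^{-\tau s}m^\alpha n^\beta \]
to $E_s/\Phi$. The second term is present only if $k\ge j+1$, and then it
contributes $4^{-s(k-j-1)}n^{d-j-1}$. If $k\ge j+2$, this is at most
$4^{-s}\Psi(m,n)$. If $k=j+1$, it equals $n^k$, and from $m>\sqrt n$ and
$4^s\le n$ we get
\[ n^k=n^{\beta+\eta}\le m^\alpha n^{\beta}\,n^{-\tau/2}
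\le 2^{-\tau s}m^\alpha n^\beta. \]
This proves (\ref{decay}).

By (\ref{phi}), (\ref{decay}) and Prop.\ \ref{recursion}, there is a constant $c'$,
depending only on $d$, $j$ and $\alpha$, such that
\[ \Phi\le c'\,\Phi\sum_{s>s_0}(2^{-\tau s}+4^{-s})+O_{s_0}(1)
\quad\text{whenever } n\ge 8k\cdot4^{s_0}. \]
Choose $s_0$, again in terms of $d$, $j$ and $\alpha$ only, so that the coefficient
of $\Phi$ on the right is at most $1/2$. If $n\ge 8k\cdot 4^{s_0}$, we conclude
that $\Phi\ll 1$. Otherwise $n$ is bounded, and then so is $\Phi$.
\end{proof}

\section{Sharpness}\label{sharp}

The lower bounds come from products; compare \cite{AMS94}. A chamber of a product
of arrangements is a product of chambers, and its number of faces is the product
of their numbers of faces. Let $d\ge 2$, let $n$ be large, and put
$n'=\lfloor n/d\rfloor$.

\begin{examp}\label{product}
Let $0\le j\le\lfloor d/2\rfloor$. Take $j$ copies of the planar arrangement formed
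by the sides of a convex $n'$-gon, and $d-2j$ copies of an arrangement of $n'$
points on a line. Their product has at most $n$ hyperplanes. It has
$(n'+1)^{d-2j}$ chambers whose first $j$ factors are the polygons, and each of
these has at least $(n')^j$ faces. Thus
\[ F_d(m,n)\gg n^{d-j}\quad\text{for } m\ge n^{d-2j}. \]
\end{examp}

\begin{examp}\label{product2}
Let $j<\lfloor d/2\rfloor$ and $n^{d-2j-2}\le m\le n^{d-2j}$. In Example
\ref{product} replace two of the one-dimensional factors by a planar arrangement
which attains $F_2(m',n')$ for $m'=m/n^{d-2j-2}$. Since
$F_2(m',n')\gg(m'n)^{2/3}$ by \cite{EW86}, we obtain
\[ F_d(m,n)\gg n^j\,n^{d-2j-2}\,(m'n)^{2/3}
=n^{d-j}\Big(\frac{m}{n^{d-2j}}\Big)^{2/3}. \]
\end{examp}

\begin{proof}[Proof of Cor.\ \ref{plateau}]
The lower bound is Example \ref{product}. For the upper bound apply
Thm.\ \ref{main} with $j-1$ in place of $j$, so that $q=\lfloor d/2\rfloor-j+1$.
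The second term is $n^{d-j}$. The first term is at most $n^{d-j}$ as long as
$m\le n^{d-2j+2-1/\alpha}$, and $2-1/\alpha$ tends to $1/(2q)$ as $\alpha$ tends to
$2q/(4q-1)$.
\end{proof}

\begin{proof}[Proof of Cor.\ \ref{saving}]
The value $\alpha=\frac12+\frac1{4d}$ is allowed in Thm.\ \ref{main} for every $j$,
because $\frac{2q}{4q-1}=\frac12+\frac1{8q-2}$ and $2q\le d$. If
$d-2j-2\le x\le d-2j$ with $0\le j<\lfloor d/2\rfloor$, the theorem gives
\[ F_d(m,n)\ll m^{1/2}n^{d/2}\Big(n^{-(d-2j-x)/(4d)}+n^{-(x-d+2j+2)/2}\Big), \]
and both terms in the bracket are at most $n^{-\delta/(4d)}$. The only case left
is that $d$ is odd and $x<1$. Then $\delta=1-x$, and Lemmas \ref{perturb} and
\ref{polytope}(2) give $F_d(m,n)\ll mn^{(d-1)/2}=m^{1/2}n^{d/2-\delta/2}$.

So $F_d(m,n)\gg m^{1/2}n^{d/2}$ forces $n^\delta$ to be bounded. The converse
follows by taking all or a positive proportion of the chambers in Example
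\ref{product}.
\end{proof}

\section{Further remarks}

\subsection{Large chambers}

Thm.\ \ref{main} can be restated as a bound for the number of chambers with many
faces.

\begin{corol}
Let $0\le j<\lfloor d/2\rfloor$, $q=\lfloor d/2\rfloor-j$, and
$2<\gamma<2+\frac1{2q-1}$. For $K\ge 1$, an arrangement of $n$ hyperplanes in
$\RR^d$ has
\[ O\Big(\frac{n^{d-2j}}{K^{\gamma}}+\frac{n^{d-2j-1}}{K}\Big) \]
chambers with at least $Kn^j$ faces.
\end{corol}
\begin{proof}
If there are $m\ge 1$ such chambers, then $mKn^j\le F_d(m,n)$. Apply
Thm.\ \ref{main} with $\alpha=1-1/\gamma$ and solve for $m$.
\end{proof}

\subsection{The remaining gap}

The table shows the exponent of $n$ in the bounds for $F_4(n^x,n)$. The column for
Thm.\ \ref{main} is to be read up to an arbitrarily small $\varepsilon$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
range & lower bound & Thm.\ \ref{main} & bound (\ref{old})\\ \hline
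$0\le x\le 1/2$ & $2$ & $2$ & $2+x/2$\\
$1/2\le x\le 2$ & $(2x+5)/3$ & $(2x+5)/3$ & $2+x/2$\\
$2\le x\le 9/4$ & $3$ & $3$ & $2+x/2$\\
$9/4\le x\le 5/2$ & $3$ & $(4x+12)/7$ & $2+x/2$\\
$5/2\le x\le 4$ & $(2x+4)/3$ & $(4x+12)/7$ & $2+x/2$
\end{tabular}
\end{center}

Thus in dimension four the exponent is now known for $x\le 9/4$, and it is open for
$9/4<x<4$. We do not know whether Thm.\ \ref{main} holds with $\alpha=2/3$ for all
$q$. If it does, then the products of Section \ref{sharp} are extremal up to
constant factors in every dimension.

\end{document}
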